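\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{pkt}[Theorem]{}
\newtheorem{construction}[Theorem]{Construction}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\id}{{\rm id}}
\newcommand{\U}{{\rm U}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Ext}{{\rm Ext}}

\title[Maximal automorphisms and balls of every dimension]{Maximal automorphisms of complex Calabi-Yau 3-manifolds and balls of every dimension}
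\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 1$ we construct a simply connected compact complex 3-manifold with trivial canonical bundle and $h^{2,1}=n$, which has an automorphism of order 3 extending to its universal deformation. The period map identifies the base of this deformation with an open subset of the complex $n$-ball. These manifolds satisfy the $\partial\bar\partial$-lemma and have polarized third cohomology, but they are not claimed to be K\"ahler. We determine exactly which polarized rational Hodge structures occur for such manifolds. In particular every $CM$ field containing a primitive third root of unity occurs.
\end{abstract}

\maketitle

\section*{Introduction}

An automorphism of a Calabi-Yau 3-manifold $X$ is called maximal if it extends fiberwise to the universal deformation of $X$. Rohde \cite{Ro} proved that a maximal automorphism with a non-real eigenvalue on $H^{3,0}(X)$ has strong consequences. The period domain is the ball $\B_n$ with $n=h^{2,1}(X)$, the fibers with complex multiplication ($CM$) are dense, and maximally unipotent monodromy is impossible. He constructed examples of order 3 for $n\leq 6$. This leaves the question of which balls, which Hodge structures and which $CM$ fields occur.

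Further Calabi-Yau families over balls can be found in \cite{Ga}, \cite{GvG}, \cite{SXZ} and \cite{YZ}. Balls of large dimension are hard to reach. For a long time the largest arithmetic ball quotient obtained from the periods of cyclic covers had dimension 10, and came from cubic threefolds \cite{ACT}, \cite{LS}. Recently Engel \cite{En} has described a birational period map from a moduli space of Calabi-Yau threefolds to a ball quotient of dimension 12.

Here we answer the question for automorphisms of order 3 in the complex analytic setting. We replace the existence of a K\"ahler metric by two of its consequences, the $\partial\bar\partial$-lemma and the Hodge-Riemann relations on $H^3$ (Definition \ref{def}). We show that then \emph{every} ball $\B_n$ occurs, each for infinitely many topological types (Theorem \ref{main}). For $n=13$ this is the ball of Allcock's monstrous proposal \cite{Al2}, with the same rational structure.

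We also determine the possible Hodge structures. Consider a polarized rational Hodge structure with Hodge numbers $(1,n,n,1)$ and an isometry acting by $\exp(2\pi i/3)$ on $F^2$. It comes from one of these manifolds if and only if its Hermitian form has determinant $(-1)^n$ modulo norms (Theorem \ref{real}). Hence every abelian variety of odd dimension $n+1$ with an action of $\Q(\sqrt{-3})$ of signature $(n,1)$ is isogenous to a Weil intermediate Jacobian. Every $CM$ field containing $\Q(\sqrt{-3})$ occurs as well, whereas the examples of \cite{Ro} give fields of degree at most 14.

Our manifolds are smoothings of two rational 3-folds glued along a $K3$ surface, as in \cite{Fr} and \cite{KN}. The idea of twisting the gluing by an automorphism of infinite order, and compensating by many blow-ups, is due to Hashimoto and Sano \cite{HS}. They used it to obtain non-K\"ahler examples with large $b_2$. The new point is to do this so that an automorphism of order 3 survives on every deformation. For this we use a $K3$ surface with a central automorphism of order 3, which preserves all its smooth rational curves. Each blown up elliptic curve adds one dimension to the ball, and the blown up rational curves remove all other deformations. The symmetry also forces the obstructions to vanish, so no smoothing theorem is needed.

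The construction does not provide a K\"ahler metric, and for large $n$ we expect that none exists. Thus we do not decide whether there are projective examples with $n\geq 13$. We obtain open subsets of the balls and all their points up to isogeny, but no global moduli space.

\tableofcontents

\section{A $K3$ surface and a rational 3-fold}

Throughout, $\xi=\exp(\frac{2\pi i}{3})$. Automorphisms act on cohomology by pullback, and a subscript $\xi$ denotes the eigenspace with eigenvalue $\xi$. On the third cohomology of a compact complex 3-manifold we have the forms
$$Q(u,v)=\int u\wedge v \ \ \mbox{and} \ \ H(u,v)=iQ(u,\bar v).$$

\begin{definition}\label{def}
A \emph{complex Calabi-Yau 3-manifold} is a simply connected compact complex 3-manifold $X$ with the following properties:
\begin{enumerate}
\item $\omega_X\cong\sO_X$ and $h^{1,0}(X)=h^{2,0}(X)=0$.
\item $X$ satisfies the $\partial\bar\partial$-lemma. By \cite{DGMS}, 5.21, this means that the Fr\"olicher spectral sequence degenerates at $E_1$ and yields a pure Hodge structure of weight $m$ on each $H^m(X,\C)$.
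\item $Q$ polarizes $H^3(X,\Q)$. That is, $H$ is positive definite on $H^{3,0}(X)$ and negative definite on $H^{2,1}(X)$.
\end{enumerate}
An automorphism of a compact complex space is \emph{maximal} if it extends to an automorphism of the Kuranishi family over the identity of the base.
\end{definition}

Conditions (2) and (3) follow from (1) if $X$ is K\"ahler.

\begin{construction}\label{K3}
Let $E=\C/\Z[\xi]$, and let $C\subset\bP^2$ be the zero set of $f=x_0^3+x_1^3+x_2^3$. On $\bP^2\times E$ we have the commuting automorphisms
$$g(x_0:x_1:x_2,\,z)=(x_0:x_1:\xi x_2,\,\xi^2z) \ \ \mbox{and} \ \ \alpha(x,z)=(x,\xi z).$$
The 3-form
$$\Omega=\frac{x_0\,dx_1\wedge dx_2-x_1\,dx_0\wedge dx_2+x_2\,dx_0\wedge dx_1}{f}\wedge dz$$
satisfies $g^*\Omega=\Omega$ and $\alpha^*\Omega=\xi\Omega$. The surface $(C\times E)/\langle g\rangle$ has nine singular points of type $A_2$, and its minimal resolution $S$ is a $K3$ surface. Let $\sigma$ be the automorphism of $S$ induced by $\alpha$. It acts by $\xi$ on $H^{2,0}(S)$.

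The map $(x_0:x_1)$ defines an elliptic fibration $\pi:S\to\bP^1$ with $\pi\circ\sigma=\pi$. Each smooth fiber $F$ is a copy of $E$, and $\sigma$ acts by $\xi$ on $H^{1,0}(F)$. The three fibers over $x_0^3+x_1^3=0$ are reducible. Hence their components are smooth rational curves.
\end{construction}

The surface $S$ is well known from \cite{SI} and \cite{Vi}.

\begin{lemma}\label{central}
The surface $S$ has Picard number $20$, and $\sigma$ acts trivially on $H^{1,1}(S)=\NS(S)_\C$. Every smooth rational curve on $S$ is $\sigma$-stable, and every automorphism of $S$ commutes with $\sigma$.
\end{lemma}
\begin{proof}
The 18 exceptional curves and the classes coming from the two factors of $C\times E$ are linearly independent. Near each of the nine fixed points $g$ and $\alpha$ are simultaneously diagonal, so $\sigma$ preserves each exceptional curve. It also preserves the other two classes. This gives the first statement. The second holds because an irreducible curve of negative self-intersection is determined by its class. Finally $\sigma$ acts by a scalar on each $H^{p,q}(S)$. Thus it commutes with all Hodge isometries, and ${\rm Aut}(S)$ acts faithfully on $H^2(S,\Z)$.
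\end{proof}

We use two known facts.

\begin{Theorem}\label{known}
Let $S$ be a $K3$ surface of Picard number $20$.
\begin{enumerate}
\item There is an automorphism $\varphi$ of $S$, whose action on $\NS(S)_\R$ has a real eigenvalue $\lambda>1$.
\item The convex cone generated by the smooth rational curves is dense in the cone of effective curves.
\end{enumerate}
\end{Theorem}
\begin{proof}
See \cite{Og} for (1). By \cite{Ko}, statement (2) holds for every projective $K3$ surface of Picard number at least 3 that contains a smooth rational curve. Such a curve always exists in Picard number 20.
\end{proof}

\begin{pkt}
We fix such a $\varphi$. Let $\Pic^\sigma(S)$ be the group of $\langle\sigma\rangle$-linearized line bundles on $S$. The kernel of $\Pic^\sigma(S)\to\NS(S)$ is the character group of $\langle\sigma\rangle$. Hence $\Pic^\sigma(S)$ is finitely generated, and $\varphi$ acts on it by Lemma \ref{central}.

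For a $\sigma$-stable divisor $D$, the action on rational functions linearizes $\sO_S(D)$. We write $[D]\in\Pic^\sigma(S)$ for its class. Since $\pi\circ\sigma=\pi$, all fibers of $\pi$ have the same class $[F]$.
\end{pkt}

\begin{proposition}\label{relation}
There are smooth rational curves $R_1,\ldots,R_s\subset S$, which span $\NS(S)_\R$ and have the following property. For each $k\geq0$ and all sufficiently large $j$ there are integers $m_1,\ldots,m_s\geq1$ such that
\begin{equation}\label{rel}
3(\varphi^j)^*[F]+3(\varphi^{-j})^*[F]=k[F]+\sum_{\nu=1}^s m_\nu[R_\nu]
\end{equation}
in $\Pic^\sigma(S)$. The sum $\sum m_\nu$ tends to infinity with $j$.
\end{proposition}
\begin{proof}
Let $\Lambda\subset\Pic^\sigma(S)$ be the subgroup generated by the classes of all smooth rational curves. It is stable under $\varphi$. It contains $[F]$, since $\pi$ has a reducible fiber. Hence it contains
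$$D_j=3(\varphi^j)^*[F]+3(\varphi^{-j})^*[F]-k[F].$$

The space $\NS(S)_\R$ has signature $(1,19)$. So $\varphi^*$ has isotropic eigenvectors $v_+$ and $v_-$ on the boundary of the positive cone, with eigenvalues $\lambda$ and $\lambda^{-1}$. They satisfy $v_+\cdot v_->0$, and their orthogonal complement is negative definite. The integral class $F$ is not proportional to $v_\pm$, because an automorphism of a lattice has no rational eigenvalues other than $\pm1$. Thus $F\cdot v_\pm>0$. It follows that in $\NS(S)_\R$
$$\lim_{j\to\infty}\lambda^{-j}D_j=w:=c_+v_++c_-v_- \ \ \mbox{with} \ \ c_+,c_->0.$$

The class $w$ lies in the open positive cone, and hence in the interior of the effective cone. A convex set has the same interior as its closure. By Theorem \ref{known}, $w$ is therefore an interior point of the cone generated by the smooth rational curves. Choose finitely many such curves whose classes generate $\Lambda$. If we subtract a small multiple of their sum from $w$, we stay in this cone. After enlarging the list we obtain curves $R_1,\ldots,R_s$, which generate $\Lambda$ and span $\NS(S)_\R$, such that
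$$w=\sum x_\nu R_\nu \ \ \mbox{with all} \ \ x_\nu>0.$$

Using a linear section of the surjection $\R^s\to\NS(S)_\R$, we can write the image of $D_j$ as $\sum x_{\nu,j}R_\nu$ with $\lambda^{-j}x_{\nu,j}\to x_\nu$. The elements
$$D_j-\sum\lfloor x_{\nu,j}\rfloor[R_\nu]\in\Lambda$$
have bounded images in $\NS(S)_\R$, so they form a finite set. Hence they are integral combinations of the $[R_\nu]$ with coefficients bounded independently of $j$. Since each $x_{\nu,j}$ tends to infinity, the proposition follows.
\end{proof}

\begin{construction}
The fixed locus of $g$ on $\bP^2\times E$ consists of three copies of the line $\{x_2=0\}$ and three copies of the point $(0:0:1)$. The eigenvalues of $g$ are $(1,\xi,\xi^2)$ along the lines and $(\xi^2,\xi^2,\xi^2)$ at the points. Blowing up the reduced singular locus of $(\bP^2\times E)/\langle g\rangle$ yields a projective crepant resolution $Z$. It has two exceptional divisors over each line and one over each point.

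The automorphism $\alpha$ acts on $Z$. The curve $C$ avoids $(0:0:1)$ and meets the line $\{x_2=0\}$ transversally. Thus the preimage of $(C\times E)/\langle g\rangle$ is the smooth surface $S$. We denote its embedding by $\iota:S\to Z$. The form $\Omega$ induces a nowhere vanishing section of $\omega_Z(S)$.
\end{construction}

\begin{lemma}\label{end}
The 3-fold $Z$ is rational with $b_2(Z)=11$ and $b_3(Z)=0$, and $\alpha$ acts trivially on its cohomology. The normal bundle of $S$ has the class $3[F]$ in $\Pic^\sigma(S)$.
\end{lemma}
\begin{proof}
The general fiber of $Z\to E/\langle\xi\rangle=\bP^1$ is $\bP^2$, so $Z$ is rational by Tsen's theorem. The cohomology of $Z$ is the sum of $H^*(\bP^2\times E)^g$, two copies of $H^{*-2}(\bP^1)$ for each fixed line, and one class in each of the degrees 2 and 4 for each isolated fixed point. As $H^1(E)^g=0$, this gives the Betti numbers. The automorphism $\alpha$ preserves the nine exceptional divisors, as in Lemma \ref{central}. So it acts trivially on $H^2(Z)$, and by duality on $H^4(Z)$.

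Let $q(x_0,x_1)$ be a general cubic form. Then $q/f$ is an $\alpha$-invariant section of $\sO_Z(S)$. The divisor of its restriction to $S$ is a sum of three fibers of $\pi$.
\end{proof}

\section{A normal crossing space with a maximal automorphism}

In this section we glue two 3-folds along $S$ and compute the deformations of their union. We fix $k\geq0$ and a relation \eqref{rel}.

\begin{construction}\label{glue}
Embed $S$ into one copy of $Z$ by $\iota\circ\varphi^j$. Blow up $k$ smooth fibers $F_1,\ldots,F_k$ of $\pi$, and then blow up each $R_\nu$ exactly $m_\nu$ times. The blow-ups are performed one after another. At each step the strict transform of $S$ is identified with $S$, and the next center is taken inside this strict transform. Let $Z_1$ be the resulting smooth projective rational 3-fold.

Let $Z_2$ be a second copy of $Z$, into which we embed $S$ by $\iota\circ\varphi^{-j}$. We put
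$$X_0=Z_1\cup_S Z_2.$$
This is a compact complex space, which near $S$ is isomorphic to $\{xy=0\}\subset\C^4$.

By Lemma \ref{central} both embeddings are equivariant and all centers are $\sigma$-stable. Hence $\alpha$ acts on $Z_1$, $Z_2$ and $X_0$. Each $\omega_{Z_i}(S)$ has a nowhere vanishing section $\Omega_i$ with $\alpha^*\Omega_i=\xi\Omega_i$. We scale them so that their residues on $S$ are opposite. Then they trivialize the dualizing sheaf $\omega_{X_0}$.
\end{construction}

\begin{pkt}\label{facts}
Let $N_i$ be the normal bundle of $S$ in $Z_i$. Blowing up a smooth curve $\Gamma\subset S$ subtracts $[\Gamma]$ from the class of the normal bundle. It adds $H^1(\Gamma)(-1)$ to $H^3$, and it adds to $H^2$ an invariant class restricting to the class of $\Gamma$. Thus Lemma \ref{end} and Proposition \ref{relation} give:
\begin{enumerate}
\item[(a)] $N_1\otimes N_2$ is trivial in $\Pic^\sigma(S)$.
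\item[(b)] $\alpha$ acts trivially on the even cohomology of $Z_1$ and $Z_2$.
\item[(c)] $H^3(Z_2,\C)=0$, and $H^3(Z_1,\C)_\xi=H^{2,1}(Z_1)$ has dimension $k$.
\item[(d)] The restriction $H^{1,1}(Z_1)\to H^{1,1}(S)$ is surjective.
\end{enumerate}
\end{pkt}

Put $T^p=\Ext^p(\Omega^1_{X_0},\sO_{X_0})$. Since $X_0$ is a reduced local complete intersection, $T^0$ is its space of infinitesimal automorphisms, $T^1$ is its space of first order deformations, and $T^2$ contains the obstructions.

\begin{proposition}\label{tangent}
One has $T^0=0$. The space $T^1$ has dimension $k+1$, and $\alpha$ acts trivially on it. The natural map $T^1\to H^0(S,N_1\otimes N_2)\cong\C$ is surjective. The space $T^2$ has no nonzero $\alpha$-invariant element.
\end{proposition}
\begin{proof}
A vector field on $X_0$ is a pair of vector fields on $Z_1$ and $Z_2$, which are tangent to $S$ and agree there. So we have an exact sequence
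\begin{equation}\label{vf}
0\to T_{X_0}\to T_{Z_1}(-\log S)\oplus T_{Z_2}(-\log S)\to T_S\to0.
\end{equation}
Contraction with $\Omega_i$ and with its residue gives
$$T_{Z_i}(-\log S)\cong\Omega^2_{Z_i}(\log S) \ \ \mbox{and} \ \ T_S\cong\Omega^1_S.$$
Under these isomorphisms the last map in \eqref{vf} is given, up to sign, by the residues. An eigenvalue $\eta$ on the cohomology of forms corresponds to the eigenvalue $\xi^{-1}\eta$ on the cohomology of vector fields.

We have $H^0(\Omega^1_S)=H^2(\Omega^1_S)=0$ and $H^{2,0}(Z_i)=0$. Hence the residue sequence yields $H^0(\Omega^2_{Z_i}(\log S))=0$ and an exact sequence
\begin{multline*}
0\to H^{2,1}(Z_i)\to H^1(\Omega^2_{Z_i}(\log S))\stackrel{r_i}{\longrightarrow}H^{1,1}(S)\\
\to H^{2,2}(Z_i)\to H^2(\Omega^2_{Z_i}(\log S))\to0.
\end{multline*}
In particular $T^0=0$. The Gysin map $H^{1,1}(S)\to H^{2,2}(Z_1)$ is dual to the restriction, so it is injective by (d). Thus $r_1=0$. The map $r_2$ is injective by (c). Since $H^0(T_S)=0$, the sequence \eqref{vf} identifies $H^1(T_{X_0})$ with $H^{2,1}(Z_1)$. By (c), the space $H^1(T_{X_0})$ has dimension $k$, and $\alpha$ acts trivially on it.

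By Lemma \ref{central} and (b), the action is trivial on $H^{1,1}(S)$ and on $H^2(\Omega^2_{Z_i}(\log S))$. So $\alpha$ acts by $\xi^{-1}$ on $H^1(T_S)$ and on $H^2(T_{Z_i}(-\log S))$. By \eqref{vf} it acts by $\xi^{-1}$ on $H^2(T_{X_0})$.

The sheaf ${\mathcal E}xt^1(\Omega^1_{X_0},\sO_{X_0})$ is canonically isomorphic to $N_1\otimes N_2$ (see \cite{Fr}), and the higher ${\mathcal E}xt$ sheaves vanish. By (a) and $H^1(\sO_S)=0$, the local-to-global spectral sequence gives an equivariant exact sequence
$$0\to H^1(T_{X_0})\to T^1\to H^0(\sO_S)\to H^2(T_{X_0})\to T^2\to0.$$
The map $H^0(\sO_S)\to H^2(T_{X_0})$ vanishes, because the eigenvalues on the two spaces differ. All statements follow.
\end{proof}

Every compact complex space has a semiuniversal deformation \cite{Gr}, its Kuranishi family. It remains versal at all points near the origin \cite{Bi}. Let $\sX\to B$ be the Kuranishi family of $X_0$.

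\begin{proposition}\label{smooth}
The automorphism $\alpha$ of $X_0$ is maximal, and its extension to $\sX$ has order 3. The base $B$ is smooth of dimension $k+1$. There is a disc $\Delta\subset B$ through the origin such that $\sX_\Delta$ is smooth and all fibers over $\Delta\setminus\{0\}$ are smooth.
\end{proposition}
\begin{proof}
By versality, $\alpha$ extends to a map $\sX\to\sX$ covering a map of germs $a:B\to B$. Since $T^0=0$, infinitesimal deformations of $X_0$ have no nontrivial automorphisms that induce the identity on $X_0$. Hence the complete local ring of $B$ pro-represents the deformation functor. So $a$ and the extension of $\alpha$ are unique, and the cube of each is the identity. The map $a$ has finite order and acts trivially on the Zariski tangent space $T^1$. Therefore $a=\id$.

It follows that $\alpha$ extends to every deformation of $X_0$ over an Artin local ring. Consider a small extension of this ring with kernel $I$. By functoriality, the obstruction to lifting the deformation is an $\alpha$-invariant element of $T^2\otimes I$. It vanishes by Proposition \ref{tangent}. Thus $B$ is smooth of dimension $\dim T^1=k+1$.

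Choose $\Delta$ with coordinate $t$ so that its tangent vector has a nonzero image in $H^0(N_1\otimes N_2)$. This section vanishes nowhere. Hence near each point of $S$ the space $\sX_\Delta$ has an equation $xy=tu$ with a unit $u$. After shrinking $\Delta$, this gives the last statement.
\end{proof}

\section{Balls of every dimension}

In this section $X$ is the fiber of $\sX_\Delta$ over a small $t\neq0$. We show that $X$ satisfies Definition \ref{def}. Since no K\"ahler metric is available, we derive the Hodge theory of $X$ from the action of $\alpha$.

\begin{proposition}\label{pi1}
The manifold $X$ is simply connected.
\end{proposition}
\begin{proof}
Let $U_i$ be the complement of a tubular neighborhood of $S$ in $Z_i$. As in any semistable degeneration with two components, $X$ is obtained by gluing $U_1$ and $U_2$ along a circle bundle over $S$. Since $Z_i$ is simply connected, $\pi_1(U_i)$ is normally generated by the class of the circle. A ruling of the last exceptional divisor of $Z_1$ meets $S$ transversally in one point. So the circle bounds a disc in $U_1$, and van Kampen's theorem gives $\pi_1(X)=1$.
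\end{proof}

\begin{lemma}\label{upper}
The canonical bundle of $X$ is trivial, and
$$h^{0,1}(X)=h^{0,2}(X)=h^{1,0}(X)=h^{2,0}(X)=0, \ \ \ h^{2,1}(X)\leq k+1.$$
The automorphism $\alpha$ acts by $\xi$ on $H^0(X,\Omega^3_X)$ and on $H^1(X,\Omega^2_X)$.
\end{lemma}
\begin{proof}
The sequence $0\to\sO_{X_0}\to\sO_{Z_1}\oplus\sO_{Z_2}\to\sO_S\to0$ gives $H^1(\sO_{X_0})=H^2(\sO_{X_0})=0$. By semicontinuity the same holds on $X$. By cohomology and base change the trivialization of $\omega_{X_0}$ extends to the nearby fibers, and by continuity $\alpha$ acts on it by $\xi$.

The vector bundle $\Omega^p_{\sX_\Delta/\Delta}(\log X_0)$ restricts to $\Omega^p_{Z_i}(\log S)$ on $Z_i$. For $p=2$ we have seen that this has no sections. For $p=1$ it has none, because $h^{1,0}(Z_i)=0$ and the class of $S$ in $H^2(Z_i,\C)$ is nonzero. So there are no sections on $X_0$, and semicontinuity gives $h^{1,0}(X)=h^{2,0}(X)=0$.

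Since $\sX\to B$ is versal at $t$, the Kodaira-Spencer map $T_tB\to H^1(X,T_X)$ is surjective. As $\alpha$ acts on the family over the identity of $B$, it acts trivially on the image. The remaining statements follow from $\Omega^2_X\cong T_X\otimes\omega_X$.
\end{proof}

\begin{lemma}\label{lower}
The space $H^3(X,\C)_\xi$ has dimension $k+2$. It contains a hyperplane on which $H$ is negative semidefinite. Moreover $b_2(X)=k+1+\sum m_\nu$.
\end{lemma}
\begin{proof}
The nearby cycle complex of $\sX_\Delta\to\Delta$ has the cohomology sheaves $\C_{X_0}$ in degree 0 and $\C_S$ in degree 1. The automorphism $\alpha$ is holomorphic and preserves both components, so it fixes the generator of the second sheaf. We obtain an equivariant exact sequence with complex coefficients
\begin{equation}\label{near}
\cdots\to H^{m-2}(S)\to H^m(X_0)\to H^m(X)\to H^{m-1}(S)\to\cdots.
\end{equation}
By \ref{facts} (b) and (c), the Mayer-Vietoris sequence of $X_0$ gives $H^4(X_0)_\xi=0$ and
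$$0\to H^{2,0}(S)\to H^3(X_0)_\xi\to H^{2,1}(Z_1)\to0.$$
Thus $H^3(X_0)_\xi$ has dimension $k+1$, and \eqref{near} yields
$$0\to H^3(X_0)_\xi\to H^3(X)_\xi\to H^{2,0}(S)\to0.$$

The space $\sX_\Delta$ retracts onto $X_0$, and in $\sX_\Delta$ the cycle $X$ is homologous to $Z_1+Z_2$. Since $H^3(Z_2)=0$, each $u\in H^3(X_0)_\xi$ satisfies
$$i\int_X u\wedge\bar u=i\int_{Z_1}u\wedge\bar u.$$
The right hand side is at most 0 by the Hodge-Riemann relations on the projective 3-fold $Z_1$. Indeed $u|_{Z_1}$ has type $(2,1)$, and it is primitive because $b_5(Z_1)=0$.

Finally \ref{facts} (d) gives
$$b_2(X_0)=b_2(Z_1)+b_2(Z_2)-20=k+2+\sum m_\nu.$$
Since $H^1(X)=H^1(S)=0$, the sequence \eqref{near} gives $b_2(X)=b_2(X_0)-1$.
\end{proof}

\begin{proposition}\label{hodge}
The manifold $X$ is a complex Calabi-Yau 3-manifold with $h^{2,1}(X)=k+1$ and $F^2(H^3(X,\C))=H^3(X,\C)_\xi$.
\end{proposition}
\begin{proof}
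The eigenspaces for $\xi$ and $\bar\xi$ are conjugate, and Serre duality gives $h^{1,2}=h^{2,1}$. By the two lemmas and the Fr\"olicher inequality,
$$2(k+2)\leq b_3(X)\leq2+2h^{2,1}(X)\leq2(k+2).$$
Hence equality holds throughout. By Lemma \ref{upper} and Serre duality, the only possibly nonzero Hodge numbers outside degree 3 are $h^{0,0}=h^{3,3}=1$ and $h^{1,1}=h^{2,2}$. The equality $\sum(-1)^{p+q}h^{p,q}=\sum(-1)^mb_m$ now gives $h^{1,1}=b_2$. Thus the Fr\"olicher spectral sequence degenerates at $E_1$, and each $H^{2p}(X,\C)$ is pure of type $(p,p)$.

By Lemma \ref{upper} the automorphism $\alpha$ acts by $\xi$ on both graded pieces of $F^2=F^2(H^3(X,\C))$. Comparing dimensions, we get $F^2=H^3(X,\C)_\xi$ and
$$H^3(X,\C)=F^2\oplus\overline{F^2}.$$
A nonzero holomorphic 3-form $\Omega_X$ satisfies $H(\Omega_X,\Omega_X)>0$, while $Q(F^1,F^3)=0$. So $\overline{F^3}$ is not contained in the hyperplane $F^1$. Hence $H^3(X,\C)$ is a pure Hodge structure, and $X$ satisfies the $\partial\bar\partial$-lemma.

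The form $H$ is nondegenerate on $F^2$, since the eigenspaces of $\alpha$ are $H$-orthogonal. By Lemma \ref{lower} it has at most one positive direction there. It is therefore negative definite on the orthogonal complement of $\Omega_X$ in $F^2$. This complement is $F^2\cap\overline{F^1}=H^{2,1}(X)$.
\end{proof}

\begin{Theorem}\label{main}
For every $n\geq1$ there is a complex Calabi-Yau 3-manifold $X$ with $h^{2,1}(X)=n$, which has a maximal automorphism of order 3 acting by $\xi$ on $F^2(H^3(X,\C))$. Its Kuranishi space is smooth. The period map identifies it with an open subset of the ball
$$\B_n=\{[v]\in\bP(H^3(X,\C)_\xi)\ |\ H(v,v)>0\}.$$
For each $n$ the Betti number $b_2(X)$ can be made arbitrarily large.
\end{Theorem}
\begin{proof}
Take $k=n-1$. By Proposition \ref{hodge} the surjective Kodaira-Spencer map $T_tB\to H^1(X,T_X)$ is bijective. So the germ of $\sX\to B$ at $t$ is the Kuranishi family of $X$, and $\alpha$ is maximal by Proposition \ref{smooth}. The conditions of Definition \ref{def} are open, and $F^2$ is the constant eigenspace $H^3(X,\C)_\xi$ on all nearby fibers. Thus $b\mapsto H^{3,0}(\sX_b)$ is a holomorphic map to $\B_n$. Its differential is the contraction isomorphism
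$$H^1(X,T_X)\to{\rm Hom}(H^{3,0}(X),H^{2,1}(X)).$$
The statement about $b_2$ follows from Lemma \ref{lower} and Proposition \ref{relation}.
\end{proof}

\begin{remark}
The argument of \cite{Ro}, Section 2 applies to these examples. Let $\sY\to T$ be a family of complex Calabi-Yau 3-manifolds over a connected complex manifold, which has $X$ as a fiber. The bundle $F^2$ is flat near this fiber, and hence everywhere by the identity theorem. So the monodromy group lies in $\U(1,n)$. Each nilpotent element $N$ of its Lie algebra satisfies $N^3=0$, which excludes maximally unipotent monodromy.
\end{remark}

\section{The possible Hodge structures and complex multiplication}

In this section we determine which Hodge structures occur. Put $K=\Q(\xi)$.

\begin{pkt}\label{herm}
A \emph{Hodge structure of ball type} is a triple $(V,Q,\alpha)$. Here $(V,Q)$ is a polarized rational Hodge structure of weight 3 with Hodge numbers $(1,n,n,1)$, and $\alpha$ is a rational isometry acting by $\xi$ on $F^2(V_\C)$. We regard $V$ as a $K$-vector space, on which $\xi$ acts by $\alpha$.

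Let $x_+$ be the projection of $x\in V$ to $F^2(V_\C)$ along its conjugate. A direct computation gives
\begin{equation}\label{h}
h(x,y):=Q(\alpha x,y)-\bar\xi\,Q(x,y)=\sqrt3\,H(x_+,y_+).
\end{equation}
So $h$ is a $K$-valued Hermitian form of signature $(1,n)$, and $x\mapsto x_+$ identifies $V\otimes_K\C$ with $F^2(V_\C)$. In this way a Hodge structure of ball type is the same as a Hermitian $K$-space $(V,h)$ of signature $(1,n)$ together with a positive line $V^{3,0}\subset V\otimes_K\C$.

By Landherr's theorem \cite{La}, a Hermitian $K$-space is determined by its signature and by the class of its determinant in $\Q^*/{\rm N}_{K/\Q}(K^*)$.
\end{pkt}

\begin{Theorem}\label{real}
For a Hodge structure of ball type $(V,Q,\alpha)$ the following statements are equivalent:
\begin{enumerate}
\item It is isomorphic to $H^3(X,\Q)$ with the cup product and the action of a maximal automorphism, for some complex Calabi-Yau 3-manifold $X$.
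\item The number $(-1)^n\det h$ is a norm from $K$.
\end{enumerate}
If $n$ is even, both hold after multiplying $Q$ by a suitable positive rational number.
\end{Theorem}
\begin{proof}
Assume (1), and let $L\subset V$ be the image of $H^3(X,\Z)$. It is a free $\Z[\xi]$-module. By \eqref{h}, one has $h(x,y)\in\Z[\xi]$ if and only if $Q(x,y)$ and $Q(\alpha x,y)$ are integers. Hence the duals of $L$ with respect to $h$ and $Q$ coincide. By Poincar\'e duality they equal $L$. The determinant of $h$ on $L$ is thus a real unit of $\Z[\xi]$, and the signature shows that it is $(-1)^n$.

Assume (2). Let $X$ be given by Theorem \ref{main} if $n\geq1$, and let it be the rigid example of \cite{Ro} if $n=0$. By the first part of the proof and Landherr's theorem, we may identify $(V,h)$ with the Hermitian space $H^3(X,\Q)$. The given Hodge structure is then a point $p\in\B_n$. The periods of the small deformations of $X$ fill a nonempty open set $W\subset\B_n$.

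The group $\U(1,n)$ acts transitively on $\B_n$. The Cayley transform shows that the isometries of the $K$-space $(V,h)$ are dense in it. Hence one of these isometries maps $p$ into $W$. It is an isomorphism from $(V,Q,\alpha)$ to the third cohomology of a deformation of $X$.

Finally, multiplying $Q$ by $c$ multiplies $\det h$ by $c^{n+1}$. For even $n$ we take $c=\det h>0$, and the determinant becomes a square.
\end{proof}

\begin{remark}
An indefinite self-dual Hermitian $\Z[\xi]$-lattice is determined by its signature \cite{Al1}. So the lattice $L$ above always has the form $|z_0|^2-|z_1|^2-\cdots-|z_n|^2$. Allcock's lattice \cite{Al2} of signature $(1,13)$ has determinant $-3^7$, and $3$ is a norm from $K$. Thus for $n=13$ it spans the same Hermitian $K$-space as $L$, and the two arithmetic groups are commensurable.
\end{remark}

Recall that the Weil intermediate Jacobian ${\rm J}_W(X)$ corresponds to the polarizable weight one Hodge structure on $H^3(X,\Z)$ with $H^{1,0}=H^{2,1}(X)\oplus H^{0,3}(X)$.

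\begin{corollary}
Let $A$ be an abelian variety of dimension $n+1$ with an embedding $K\to{\rm End}(A)\otimes\Q$, such that $\xi$ has the eigenvalues $(\xi,\ldots,\xi,\bar\xi)$ on $H^{1,0}(A)$. Then there is a complex Calabi-Yau 3-manifold $X$ such that ${\rm J}_W(X)$ is isogenous to $A$ if $n$ is even, and to $A\times E$ if $n$ is odd.
\end{corollary}
\begin{proof}
Replacing $A$ by $A\times E$, we may assume that $n$ is even. By averaging we find a $\xi$-invariant polarization of $V=H^1(A,\Q)$. Put $V^{3,0}=H^{0,1}(A)_\xi$ and $V^{2,1}=H^{1,0}(A)_\xi$. With the appropriate sign of the polarization, this is a Hodge structure of ball type. Now apply Theorem \ref{real}.
\end{proof}

We say that $X$ has $CM$ if the Hodge group of $H^3(X,\Q)$ is a torus. Let $H^3_S(X,\Q)$ be the smallest rational sub-Hodge structure whose complexification contains $H^{3,0}(X)$. It is simple. Its endomorphism algebra embeds into $\C$ by the action on $H^{3,0}(X)$, so it is a number field (see \cite{Bc} and \cite{Ro}, Section 4).

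\begin{corollary}
Let $\F$ be a $CM$ field containing $K$. Then there is a complex Calabi-Yau 3-manifold $X$ with $CM$ such that the endomorphism field of $H^3_S(X,\Q)$ is $\F$. Such fibers are dense in the Kuranishi family of each example in Theorem \ref{main} with $n=[\F:K]$.
\end{corollary}
\begin{proof}
Put $n=[\F:K]$. Choose an element $a$ of the maximal totally real subfield of $\F$, which is positive under exactly one real embedding. The Hermitian form ${\rm Tr}_{\F/K}(ax\bar y)$ on $\F$ has signature $(1,n-1)$. Write its determinant as $(-1)^{n-1}c$ with $c>0$. We equip $V=\F\oplus K$ with the orthogonal sum of this form and $-cx\bar y$. It has signature $(1,n)$ and determinant $(-1)^nc^2$.

The space $\F\otimes_K\C$ is an orthogonal sum of $n$ eigenlines of $\F$, and exactly one of them is positive. We take this line as $V^{3,0}$. Theorem \ref{real} gives $X$ with $H^3(X,\Q)\cong V$. The commutative algebra $\F\times K$ acts by Hodge endomorphisms, and $V$ is free of rank one over it. Hence the Hodge group is a torus.

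The subspace $H^3_S(X,\Q)\subset\F$ is nonzero and stable under $\F$, so it equals $\F$. Its endomorphism field contains $\F$ and has degree at most $\dim_\Q\F$, so it equals $\F$ as well. The density holds because the orbit of our period point under the isometries of $(V,h)$ is dense in $\B_n$.
\end{proof}

\end{document}
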